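\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\la}{\langle}
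\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Separating rational and real sums-of-squares formulas]{Separating rational and real sums-of-squares formulas\\via pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hurwitz problem on products of sums of squares has different answers over the rational and the real numbers: infinitely many sizes $[r,s,n]$ are attained by a real formula and by no rational formula. For every large multiple $r$ of $8$ and $n=2^{r/2-1}-r$, we find the largest $s$ that occurs over the reals and classify the extremal formulas in terms of pure spinors. When $r\equiv128\pmod{256}$, a rational formula of the extremal size would contradict Legendre's three-square theorem. In that case we also determine the largest $s$ over the rationals.
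\end{abstract}
\maketitle

\section{Introduction}

The norms of the complex numbers, the quaternions and the octonions are multiplicative. In coordinates, this writes a product of two sums of $2$, $4$ or $8$ squares as a sum of equally many squares. In 1898, Hurwitz asked for all identities of this kind in which the three numbers of squares may differ \cite{hurwitz1898}.

\begin{definition}[Admissible size]
Let $F$ be a field of characteristic not two. A \emph{formula of size $[r,s,n]$} over $F$ is an identity
\[
(x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=z_1^2+\cdots+z_n^2,
\]
where the $z_k$ are bilinear forms in $x$ and $y$ with coefficients in $F$. If such a formula exists, we call $[r,s,n]$ \emph{admissible} over $F$.
\end{definition}

Hurwitz and Radon settled the case $s=n$ \cite{hurwitz1923,radon}. Write $n=2^{4a+b}n'$ with $n'$ odd and $0\le b\le3$, and put $\rho(n)=8a+2^b$. Then $[r,n,n]$ is admissible if and only if $r\le\rho(n)$, and the coefficients can be taken to be integers. The field plays no role in this answer. Nor does it play a role in the Hopf condition, the basic topological obstruction to admissibility \cite{dugger}. Shapiro conjectured in 1984 that admissibility never depends on the field; see \cite[Conjecture~3.8]{shapiro1984} and \cite[Conjecture~14.22]{shapiro2000}, and see \cite{lynn} for algebraically closed fields.

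Zhang and Zhu recently disproved this conjecture: $[12,12,18]$ is admissible over $\Q(i)$, but over no formally real field \cite{zhangzhu}. Their formula uses a square root of $-1$ to realize an indefinite Gram matrix. The subquadratic formulas of Hrube\v{s} also have non-real coefficients \cite{hrubes}. These constructions do not address the classical setting of real coefficients. There, to our knowledge, it has remained open whether the field matters, that is, whether every size admissible over $\R$ is admissible over $\Q$. Topology and positivity alone cannot separate these two fields, because a rational formula is also a real one. We show that arithmetic does separate them.

\begin{theorem}\label{thm:separation}
Let $r=2m$ be sufficiently large with $r\equiv128\pmod{256}$, and let $N=2^{m-1}$. The size $[r,s,N-r]$ is admissible
\begin{enumerate}[label=(\roman*)]
\item over $\R$ if and only if $s\le N-m(m-1)+12$,
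\item over $\Q$ if and only if $s\le N-m(m-1)+10$.
\end{enumerate}
\end{theorem}

In particular, infinitely many sizes are admissible over $\R$ but not over $\Q$, and so they are not attained with integer coefficients either. Part (i) is a special case of an exact solution of the real Hurwitz problem along an infinite family.

\begin{theorem}\label{thm:real}
Let $r=2m$ be a sufficiently large multiple of $8$, and let $N=2^{m-1}$. The size $[r,s,N-r]$ is admissible over $\R$ if and only if
\[
s\le N-m(m-1)+\rho(r)-4.
\]
\end{theorem}

These sizes lie near the Hurwitz--Radon size $[r,N,N]$. Lenzhen, Morier-Genoud and Ovsienko obtained many nearby sizes by deleting variables from a Hurwitz--Radon formula \cite{lmo}. Deleting variables in our situation gives $s=N-m(m-1)-2$. We put $\rho(r)-2$ linear combinations of the deleted variables back, rescaled by $(m/2-1)^{-1/2}$, without adding any squares to the right-hand side. We call the resulting bilinear maps \emph{standard}; see Definition~\ref{def:standard}.

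\begin{example}
The construction works for all multiples $r\ge16$ of $8$. For $r=16$ it gives a real formula of size $[16,77,112]$, which may be compared with the integer formula of size $[16,70,112]$ in \cite{lmo}.
\end{example}

The square root in this construction does not by itself exclude a rational formula of the same size. To exclude one, we need to know all the formulas.

\begin{theorem}\label{thm:classification}
Let $r$, $m$ and $N$ be as in Theorem~\ref{thm:real}, and let $F$ be $\Q$ or $\R$. Up to isometries, every formula of size $[r,s,N-r]$ over $F$ with $s\ge N-m(m-1)-2$ is a restriction of a standard map defined over $F$.
\end{theorem}

The proof has three parts. First, a formula with $n-s$ small is a low-rank perturbation of a Clifford module. Second, Clifford multiplication expands small spaces of spinors, and the real spaces of dimension $r$ that expand least come from pure spinors. Third, we use this expansion repeatedly to shrink the perturbation until it can be identified. Theorem~\ref{thm:separation} then follows by computing the rational quadratic form on the domain of a standard map.

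Section~\ref{sec:background} collects notation and classical facts, and Section~\ref{sec:standard} constructs the standard maps. Sections~\ref{sec:approximate} and~\ref{sec:small} contain the first two parts of the proof. We prove Theorems~\ref{thm:real} and~\ref{thm:classification} in Section~\ref{sec:classification}, and Theorem~\ref{thm:separation} in Section~\ref{sec:rational}.

\section{Background on normed maps and spinors}\label{sec:background}

Unless we say otherwise, $F$ is $\Q$ or $\R$, vector spaces are finite-dimensional, and inner products are positive definite. We let $r=2m\ge16$ be a multiple of $8$, put $N=2^{m-1}$ and $[m]=\{1,\dots,m\}$, and let $V=F^r$ have the orthonormal basis $e_1,\dots,e_r$. The orthogonal projection onto a subspace $T$ is $p_T$.

\subsection*{Normed maps}
Let $S$ and $Z$ be inner product spaces. A bilinear map $V\times S\to Z$, written $(v,a)\mapsto A(v)a$, is \emph{normed} if $|A(v)a|^2=|v|^2|a|^2$. By polarization, this is equivalent to
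\[
\la A(v)a,A(w)b\ra+\la A(w)a,A(v)b\ra=2\la v,w\ra\la a,b\ra .
\]
A formula is a normed map together with orthonormal bases of $S$ and $Z$. Over $\Q$, such bases need not exist.

\subsection*{Clifford modules}
A \emph{graded Clifford module} is a space $M=M^+\oplus M^-$ on which $V$ acts linearly, exchanging the summands, with $v^2=|v|^2$. Its dimension is a multiple of $2^m$. A \emph{spinor module} is one of dimension $2^m$, equipped with an inner product for which $M^+\perp M^-$ and every $v$ is self-adjoint. It is absolutely irreducible, and $\dim M^\pm=N$. Spinor modules exist over $\Q$, because $\rho(N)=r$. For a subspace $Y$, we write $VY$ for the span of all $vy$ with $v\in V$ and $y\in Y$. Orthogonal complements of subspaces of $M^\pm$ are taken in $M^\pm$. See \cite{chevalley} for the theory of spinors.

\subsection*{Rational quadratic forms}
We use the following facts from \cite{lam}. A rational quadratic form is determined by its dimension, discriminant, Clifford invariant and signature (Hasse--Minkowski). For positive $d,b\in\Q$, the quaternion norm form $\la1,d\ra\otimes\la1,b\ra$ is isometric to all its positive rational multiples. Hence, for positive $d,b,b'$,
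\begin{equation}\label{eq:forms}
\la b,b,b,b\ra\cong\la1,1,1,1\ra
\qquad\text{and}\qquad
\la1,d\ra\otimes\la b,b'\ra\cong\la1,d\ra\otimes\la1,bb'\ra .
\end{equation}
An integer congruent to $7$ modulo $8$ is not a sum of three rational squares (Legendre).

\subsection*{Generic rank}
The word \emph{generic} refers to a nonempty Zariski open set. Generic vectors of $V$ can be chosen over $F$. The next lemma is classical and goes back at least to \cite{flanders}.

\begin{lemma}\label{lem:generic}
Let $L(t)$ be an algebraic family of linear maps, parametrized by a smooth variety, whose rank is maximal at $t_0$. Every directional derivative of $L$ at $t_0$ maps $\ker L(t_0)$ into $\im L(t_0)$. In particular, if $L$ is linear in $t$, then every $L(t)$ does so.
\end{lemma}

\begin{proof}
Choose bases in which $L(t_0)$ is an identity block bordered by zeros, and differentiate the vanishing minors obtained by adding one row and one column to that block.
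\end{proof}

\subsection*{Asymptotic notation}
We write $\tO(f)$ for a quantity of absolute value at most $f\cdot(\log m)^{O(1)}$. Statements involving this notation are made for sufficiently large $m$. The constants in their conclusions depend only on those in their hypotheses.

\section{Standard normed maps}\label{sec:standard}

\begin{definition}[Pure plane]
Let $M$ be a spinor module over $F$. A two-dimensional subspace $\Phi\subset M^+$ is a \emph{pure plane} if $\dim V\Phi=r$.
\end{definition}

Fix a pure plane with an orthogonal basis $\varphi,\varphi'$, and write $|\varphi|^2=\lambda$ and $|\varphi'|^2=\lambda d$. Since $V\varphi=V\varphi'$, the equation $v\varphi'=(Jv)\varphi$ defines a linear map $J$ on $V$. It satisfies $\la Jv,v\ra=0$ and $|Jv|^2=d|v|^2$, so $J$ is skew-adjoint and $J^2=-d$. Put $\Phi_0=\Phi$ and $\Phi_1=V\Phi$, and let $\Phi_2$ be the orthogonal complement of $\Phi_0$ in $V\Phi_1$. These spaces are defined over $F$.

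Over $\R$ they have a concrete model. The complex structure $J_0=J/\sqrt d$ identifies $V_\R$ with $\C^m$. By uniqueness of the irreducible module, $M_\C\cong\bigwedge\C^m$, where $v$ acts as the sum of $v\wedge{}$ and its adjoint $\iota_v$. These two operators are $(v-iJ_0v)/2$ and $(v+iJ_0v)/2$, so conjugation on $M_\C$ exchanges $\bigwedge^k$ and $\bigwedge^{m-k}$. The vector $\varphi-i\varphi'/\sqrt d$ is killed by all $\iota_v$; it is a pure spinor, and it spans $\bigwedge^0$. The map $x\mapsto(x+\bar x)/\sqrt2$ commutes with $V_\R$ and embeds $\bigoplus_{k\le3}\bigwedge^k\C^m$ isometrically into $M_\R$. Under this embedding,
\[
\Phi_k\otimes\R=\textstyle\bigwedge^k\C^m\quad(k\le2)
\qquad\text{and}\qquad
v\omega=v\wedge\omega+\iota_v\omega\quad(\omega\in\Phi_k).
\]
In particular, $\dim\Phi_2=m(m-1)$ and $\Phi=\{\psi\in M^+\mid V\psi\subset\Phi_1\}$.

For $\omega\in\Phi_2$, define a linear map $f_\omega$ on $V$ by $p_{\Phi_1}(v\omega)=f_\omega(v)\varphi$. In the model, $\iota_v\omega$ is the product of a complex skew-symmetric matrix with $\bar v$. Hence $\omega\mapsto f_\omega$ is an isomorphism from $\Phi_2$ onto the space of skew-adjoint maps that anticommute with $J$. Summing $|\iota_v\omega|^2$ over a unitary basis of $\C^m$ gives $2|\omega|^2$. Therefore,
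\begin{equation}\label{eq:norm-omega}
f_\omega^2=-\nu\in F\quad\Longrightarrow\quad |p_{\Phi_1}(v\omega)|^2=\lambda\nu|v|^2
\quad\text{and}\quad|\omega|^2=\tfrac m2\lambda\nu .
\end{equation}

We call a subspace $X\subset\Phi_2$ \emph{conformal} if $f_\omega^2=-\nu(\omega)$ is a scalar for all $\omega\in X$. Then $\nu$ is a positive definite quadratic form on $X$. The identity, $J$ and the maps $f_\omega$ span a space of similarities of $V$, so the Hurwitz--Radon theorem gives
\begin{equation}\label{eq:conformal-bound}
\dim X\le\rho(r)-2 .
\end{equation}

\begin{definition}[Standard map]\label{def:standard}
Let $X\subset\Phi_2$ be conformal and put $c=m/2-1$. Equip
\[
S_X=(\Phi_0\oplus\Phi_2)^\perp\oplus X
\]
with the quadratic form $\psi+\omega\mapsto|\psi|^2+\lambda c\,\nu(\omega)$. The associated \emph{standard map} is
\[
V\times S_X\to\Phi_1^\perp,\qquad(v,a)\mapsto p_{\Phi_1^\perp}(va).
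\]
\end{definition}

\begin{proposition}\label{prop:standard}
Standard maps are normed, of size $[r,\,N-m(m-1)-2+\dim X,\,N-r]$. For each $0\le k\le\rho(r)-2$, there is a standard map over $\Q$ with $\dim X=k$, $\lambda=d=1$ and $\nu\cong\la1,\dots,1\ra$.
\end{proposition}

\begin{proof}
If $\psi\perp\Phi_0\oplus\Phi_2=V\Phi_1$, then $v\psi\perp\Phi_1$. By \eqref{eq:norm-omega},
\[
|p_{\Phi_1^\perp}(v(\psi+\omega))|^2=|v|^2\bigl(|\psi|^2+|\omega|^2-\lambda\nu(\omega)\bigr)=|v|^2\bigl(|\psi|^2+\lambda c\,\nu(\omega)\bigr).
\]
For existence, take anticommuting skew-symmetric integer matrices $J_1,\dots,J_{\rho(r)-1}$ of order $r$ with square $-1$, and take a rational spinor module. The equations $v\varphi'=(J_1v)\varphi$, for $v\in V$, are linear in $(\varphi,\varphi')$ and have rational coefficients. The exterior model for $J_1$ provides a nonzero real solution, so there is a nonzero rational solution. After taking a graded component, and exchanging $M^+$ and $M^-$ if necessary, we get a pure plane with $J=J_1$. Rescale the inner product so that $\lambda=1$, and let $X$ correspond to the span of $J_2,\dots,J_{k+1}$.
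\end{proof}

\section{Approximate Clifford modules}\label{sec:approximate}

\subsection{Stability in the rank metric}
Approximate representations of finite groups are close to exact ones, uniformly in the group, for the Hilbert--Schmidt norm \cite{gowershatami} and for permutations \cite{beckerchapman}. We need the analogous statement for rank, a setting studied for additive maps in \cite{kazhdanziegler}. Lacking a reference, we include a proof. Its extremal choices follow the pattern of Harder--Narasimhan filtrations.

For subspaces $Y,Y'$ of a vector space $W$, put $\dist(Y,Y')=\dim(Y+Y')-\dim(Y\cap Y')$. This is a metric, and the distance between the graphs of two linear maps is twice the rank of their difference. If $W_0\subset W$ and bars denote images in $W/W_0$, then
\begin{equation}\label{eq:subquotient}
\dist(Y\cap W_0,Y'\cap W_0)+\dist(\overline Y,\overline{Y'})\le\dist(Y,Y').
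\end{equation}
Indeed, $\dist(Y,Y')=2\dim(Y+Y')-\dim Y-\dim Y'$, and $(Y+Y')\cap W_0$ contains the sum of $Y\cap W_0$ and $Y'\cap W_0$.

\begin{proposition}\label{prop:stability}
Let $G$ be a finite group, let $H$ be a vector space over any field, and let $\eta:G\to\mathrm{GL}(H)$ satisfy $\rank(\eta(g)\eta(h)-\eta(gh))\le R$ for all $g,h\in G$. There are a representation $\pi:G\to\mathrm{GL}(M)$ and a linear map $\beta:H\to M$ whose kernel and cokernel have dimension $O(R)$, such that
\[
\rank(\pi(g)\beta-\beta\eta(g))=O(R)\qquad\text{for all }g\in G.
\]
The implied constants are absolute.
\end{proposition}

\begin{proof}
We attach to $\eta$ an object that is unique up to a unique isomorphism, and then let $G$ act on it. Put $n=\dim H$, and let $\E$ denote the uniform average over group elements.

Consider a vector space $M$ with subspaces $\Gamma_g\subset M\oplus H$ for $g\in G$. Put $K_g=\Gamma_g\cap M$, and let $D_g$ be the projection of $\Gamma_g$ to $M$. We call $(M,\Gamma)$ a \emph{model} if
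\begin{enumerate}[label=(\alph*)]
\item $\E\dim(K_g\cap Y)<\frac12\dim Y$ for every nonzero subspace $Y\subset M$,
\item $\E\dim((D_g+Y)/Y)\ge\frac12\dim(M/Y)$ for every subspace $Y\subset M$.
\end{enumerate}
Its \emph{energy} is $\varepsilon=\E_{g,h}\dist(\Gamma_g,\eta(gh^{-1})\Gamma_h)$, where $\eta$ acts on the summand $H$.

This action changes neither $K_h$ nor $D_h$. Hence the averages of $\dist(K_g,K_h)$ and $\dist(D_g,D_h)$ are at most $\varepsilon$, by \eqref{eq:subquotient}. Using (a) with $Y=K_h$ and (b) with $Y=D_h$, we get $\E\dim K_g\le\varepsilon$ and $\E\codim D_g\le\varepsilon$. The relation $\Gamma_g$ identifies $D_g/K_g$ with a subquotient of $H$, so $\dim M\le n+2\varepsilon$.

Call a model \emph{optimal} if it minimizes the triple
\[
\bigl(4\varepsilon-\dim M,\ \ \chi,\ \ \dim M\bigr),\qquad\text{where }\chi=\E\dim\Gamma_g-\tfrac12\dim M,
\]
in the lexicographic order. The graphs of the maps $\eta(g)$ form a model with $M=H$ and $\varepsilon\le2R$. The first entry of the triple is discrete and at least $2\varepsilon-n$. Thus its minimum is attained, and every minimizer satisfies
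\begin{equation}\label{eq:optimal}
\varepsilon\le4R\qquad\text{and}\qquad|\dim M-n|\le8R.
\end{equation}
It follows that optimal models exist.

\emph{Uniqueness.} Let $(M,\Gamma)$ and $(M',\Gamma')$ be optimal. Put
\[
L_g=\{(x,x')\in M\oplus M'\mid(x,y)\in\Gamma_g\text{ and }(x',y)\in\Gamma'_g\text{ for some }y\in H\}.
\]
Choose $L\subset M\oplus M'$ that maximizes $\E\dim(L\cap L_g)-\frac12\dim L$ and has the largest dimension among the maximizers. Consider the exact sequence
\[
0\to L\oplus H\to(M\oplus H)\oplus(M'\oplus H)\to\bigl((M\oplus M')/L\bigr)\oplus H\to0,
\]
in which the maps on the copies of $H$ are the diagonal and the difference. Let $\Gamma_g^\wedge$ and $\Gamma_g^\vee$ be the preimage and the image of $\Gamma_g\oplus\Gamma'_g$. Then
\[
K^\wedge_g=L\cap(K_g\oplus K'_g),\qquad D^\wedge_g=L\cap L_g,\qquad K^\vee_g=(L_g+L)/L,
\]
and $D_g^\vee$ is the image of $D_g\oplus D'_g$.

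The family $K_g\oplus K'_g$ satisfies (a): filter a subspace $Y$ by $Y\cap M$ and apply (a) to both pieces. Similarly, $D_g\oplus D'_g$ satisfies (b), by filtering a quotient by the image of $M$. This gives (a) for $\Gamma^\wedge$ and (b) for $\Gamma^\vee$. Comparing $L$ with its subspaces gives (b) for $\Gamma^\wedge$. Comparing $L$ with strictly larger spaces gives (a) for $\Gamma^\vee$. Hence both are models. We have $\varepsilon^\wedge+\varepsilon^\vee\le\varepsilon+\varepsilon'$ by \eqref{eq:subquotient}, and their dimensions add up to $\dim M+\dim M'$. So both minimize the first entry of the triple.

Let $L_0=L\cap M'$, and let $Y$ be the projection of $L$ to $M$. The projection $\Gamma^\wedge_g\to\Gamma_g$ has kernel $L_0\cap K'_g$, and its image has codimension at least $\dim((D_g+Y)/Y)$. By (b),
\[
\chi^\wedge\le\chi+\E\dim(L_0\cap K'_g)-\tfrac12\dim L_0 .
\]
Now (a) and the minimality of $\chi$ force $L_0=0$ and $\chi^\wedge=\chi$. The minimality of $\dim M$ then makes $L\to M$ an isomorphism. All the injections $\Gamma^\wedge_g\to\Gamma_g$ are surjective, because $\chi^\wedge=\chi$. Thus $(L,\Gamma^\wedge)\cong(M,\Gamma)$, and by symmetry $(M,\Gamma)\cong(M',\Gamma')$.

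This isomorphism is unique. Indeed, suppose that $u\in\mathrm{GL}(M)$ preserves every $\Gamma_g$, and let $Y=\im(u-1)$. Then $(u-1)D_g\subset K_g\cap Y$. The left-hand side has average dimension at least $\frac12\dim Y$ by (b), so $Y=0$ by (a).

\emph{The action.} If $(M,\Gamma)$ is optimal, then so is $(M,(\Gamma_{gk})_g)$ for every $k\in G$. Hence there is a unique $\pi(k)\in\mathrm{GL}(M)$ with $\Gamma_{gk}=(\pi(k)^{-1}\oplus1)\Gamma_g$ for all $g$. By uniqueness, $\pi$ is a representation. The function $\delta(k)=\dist(\Gamma_1,(\pi(k)\oplus\eta(k))\Gamma_1)$ has average $\varepsilon$ and satisfies $\delta(g)\le\delta(k)+\delta(k^{-1}g)+2R$. Averaging over $k$ gives $\delta(g)\le10R$.

Finally, $\dim K_g$ and $\codim D_g$ do not depend on $g$, so both are at most $4R$. By \eqref{eq:optimal}, $\Gamma_1$ contains the graph of an isomorphism between subspaces of codimension $O(R)$ in $H$ and $M$, and this graph has codimension $O(R)$ in $\Gamma_1$. Any extension $\beta:H\to M$ of that isomorphism has the required properties.
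\end{proof}

\subsection{Cores of normed maps}
Consider a formula of size $[r,s,n]$ over a field of characteristic zero, where for the moment $r$ is any even number. Put $h=n-s$ and $A_i=A(e_i)$. On $H=S\oplus Z$, consider the self-adjoint involutions
\[
\gamma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\gamma_i=\begin{pmatrix}0&A_i^*\\A_i&1-A_iA_i^*\end{pmatrix}\quad(1\le i\le r).
\]
The projection $1-A_iA_i^*$ has rank $h$. For $i\ne j$, we have
\[
A_i^*A_j+A_j^*A_i=0\qquad\text{and}\qquad(A_iA_j^*+A_jA_i^*)A_j=(1-A_jA_j^*)A_i.
\]
Hence any two of the $\gamma_i$ have an anticommutator of rank $O(h)$.

Let $G$ be the group of order $2^{r+2}$ generated by a central involution $-1$ and anticommuting involutions $e_0,\dots,e_r$. Define $\eta(\pm e_{i_1}\cdots e_{i_k})=\pm\gamma_{i_1}\cdots\gamma_{i_k}$ for increasing indices. Sorting a product takes $O(r^2)$ transpositions, so Proposition~\ref{prop:stability} applies with $R=O(r^2h)$. The fixed space of $\pi(-1)$ has dimension $O(R)$, and we project it away. Then $M$ is a Clifford module graded by $\pi(e_0)$, of dimension $2n+O(R)$. We obtain the following.

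\begin{corollary}\label{cor:divisibility}
If $r$ is even and $[r,s,n]$ is admissible over $\C$, then $n$ is within $O(r^2(n-s))$ of a multiple of $2^{r/2-1}$.
\end{corollary}

We now return to the conventions of Section~\ref{sec:background}.

\begin{definition}[Core]
A \emph{core} of a normed map $A:V\times S\to Z$ in a spinor module $M$ is a subspace $S_0\subset S$ with a linear map $\alpha:S_0\to M^+$ such that
\[
\la A(v)a,A(w)b\ra=\la v\alpha a,w\alpha b\ra\qquad\text{for all }v,w\in V\text{ and }a,b\in S_0 .
\]
\end{definition}

\begin{lemma}\label{lem:core}
A formula as in Theorem~\ref{thm:classification} has a core of codimension $O(m^5)$ in some spinor module over $F$.
\end{lemma}

\begin{proof}
Use the construction above, with $R=O(m^4)$. The dimension of $M$ is a multiple of $2N$ and equals $2N+O(R)$, so it equals $2N$. Give $M$ a $G$-invariant inner product by averaging.

We first make $\beta$ nearly isometric, by replacing an almost invariant subspace with an invariant one; compare \cite{kazhdanpolishchuk}. Let $\Gamma\subset M\oplus M$ be the graph of $\beta\beta^*$. Since $\eta(g)$ and $\pi(g)$ are isometries, $\dist(\Gamma,g\Gamma)=O(R)$ for all $g$. The function $Y\mapsto\E\dist(Y,g\Gamma)$ is submodular, so its minimizers are closed under intersection. The smallest minimizer $Y$ is $G$-invariant, and hence $\dist(Y,\Gamma)=O(R)$. Since $M$ is absolutely irreducible and $R=o(N)$, the space $Y$ is the graph of a scalar. This scalar is positive, because $\beta\beta^*$ is positive semidefinite with kernel of dimension $O(R)$. After rescaling the inner product on $M$, the map $\beta\beta^*-1$ has rank $O(R)$, and therefore so does $\beta^*\beta-1$.

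Let $S_0$ consist of those $a\in S$ for which $\beta a\in M^+$, $e_i\beta a=\beta A_ia$ and $\beta^*\beta A_ia=A_ia$ for $1\le i\le r$. It has codimension $O(rR)$, and it is a core with $\alpha=\beta|_{S_0}$.
\end{proof}

\section{Small spaces of spinors}\label{sec:small}

We now compare $\dim VT$ with $\dim T$ for small subspaces $T$ of a spinor module $M$. This is a linear analogue of the vertex isoperimetric problem in the cube \cite{harper}. We adapt the method of generic initial ideals; see \cite{green} and, for exterior algebras, \cite{ahh}.

\subsection{Initial families}
Choose a basis $x_1,\dots,x_m,y_1,\dots,y_m$ of $V_\C$ such that the $x_i$ span an isotropic space, so do the $y_i$, and $x_iy_j+y_jx_i=\delta_{ij}$. Then $M_\C$ is the exterior algebra on the $x_i$, where $x_i$ acts by multiplication and $y_i$ by contraction. We choose the basis so that $M^+_\C$ is the even part. A \emph{generic basis} is a translate of this one by a generic element of $\mathrm{Spin}(V_\C)$.

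Order the subsets $I\subset[m]$ by the weight $\sum_{i\in I}2^i$. The \emph{initial set} of a nonzero spinor is the first $I$ whose monomial $x_I$ has a nonzero coefficient. For a subspace $Y$, let $\cF(Y)$ be the family of initial sets of elements of $Y_\C$ in a generic basis. Then $|\cF(Y)|=\dim Y$. Let $\mu(Y)$ be the number of members of $\cF(Y)$ that contain $m$.

We call a family of sets \emph{closed} if it is preserved by deleting two elements from a set, and by replacing an element with a smaller one not already in the set. For a family of sets of odd size, put
\[
\cost(\cF)=\sum_{I\in\cF}(m-\max I).
\]
This is the number of sets $I\cup\{j\}$ with $I\in\cF$ and $j>\max I$.

\begin{lemma}\label{lem:initial}
Let $Y$ be a subspace of $M^+$ or $M^-$.
\begin{enumerate}[label=(\roman*)]
\item The family $\cF(Y)$ is closed.
\item If $I\in\cF(Y)$ and $j\notin I$, then $I\cup\{j\}$ is the initial set of an element of $x_jY_\C$. In particular, $\cost(\cF(Y))\le\dim VY$ for $Y\subset M^-$.
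\item For generic $v,w\in V$, we have $\dim(vY\cap wY)=2\mu(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $\C$. Let $z\in Y$ have initial set $I$, and let $M_{\ge I}$ be spanned by $x_I$ and all later monomials. The family of maps $Y\to M/M_{\ge I}$, $y\mapsto gy$, for $g\in\mathrm{Spin}(V_\C)$, has maximal rank at $g=1$. By Lemma~\ref{lem:generic}, $\xi z\in Y+M_{\ge I}$ for every $\xi$ in the Lie algebra. Take $\xi=x_iy_j$ with $i<j$, or $\xi=y_iy_j$, and suppose that $\xi x_I=\pm x_{I'}$. These operators lower all weights by the same positive amount. Hence $\xi z$ has initial set $I'<I$, and so does an element of $Y$. This proves (i). Part (ii) follows by multiplying $z$ by $x_j$.

For (iii), the plane spanned by $v$ and $w$ is spanned by two generic isotropic vectors $x$ and $y$. We have $xM\cap yM=0$, so $vY+wY=xY\oplus yY$. The kernel of $x_m$ on $Y$ is $Y\cap x_mM$, which has dimension $\mu(Y)$. Hence $\dim(vY+wY)=2\dim Y-2\mu(Y)$.
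\end{proof}

A set of size $k\ge1$ in a closed family $\cF$ has $2^{k-1}$ subsets in $\cF$. So if $|\cF|\le m^{O(1)}$, then all its members have size $O(\log m)$.

\begin{lemma}\label{lem:families}
Let $\cF$ be a closed family of sets of odd size with $2m\le|\cF|\le m^{O(1)}$.
\begin{enumerate}[label=(\roman*)]
\item We have $|\cF|=\tO(\cost(\cF)/m)$.
\item If $\cost(\cF)\le m^2+\tO(m)$, then $|\cF|=2m+\tO(1)$, and every member with maximum $j>m/2$ is $\{j\}$ or $\{1,2,j\}$.
\item If $\cost(\cF)\le m^2-m+\tO(1)$, then $|\cF|=2m$, and $\cF$ contains all the sets $\{j\}$ and, for $j\ge3$, all the sets $\{1,2,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=|\cF|$, and let $\delta=O(\log m)$ bound the sizes of the members. If $I\in\cF$ and $j\notin I$, then deleting the maximum of $I\cup\{j\}$ gives a member of $\cF$. Thus $\cost(\cF)$ counts all these unions, and double counting gives $t(m-\delta)\le(\delta+1)\cost(\cF)$. This proves (i).

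Assume the hypothesis of (ii), so that $t=\tO(m)$. The \emph{stem} of $I$ is $I\setminus\{\max I\}$. Consider a stem with maximum $b$, where $b=0$ for the empty stem. The members with this stem have maxima $b+1,\dots,b+\ell$ for some $\ell$, which we call its \emph{length}. If $b>\delta$ and such a member has size $k$, then $\cF$ contains $[k-2]\cup\{i,j\}$ for all $\delta<i<j\le b$. Hence $b=\tO(\sqrt m)$. The stem contributes $\ell(m-b)-\ell(\ell+1)/2$ to the cost. Summing over the stems gives
\begin{equation}\label{eq:stems}
(t-2m)m+\sum\ell(m-\ell)=2\cost(\cF)-2m^2+\sum\ell(2b+1).
\end{equation}
Both terms on the left are nonnegative, and the right-hand side is at most $\tO(m^{3/2})$. Therefore $t-2m$ and $\sum\min(\ell,m-\ell)$ are $\tO(\sqrt m)$. It follows that exactly two stems are long, of length $m-\tO(\sqrt m)$, and that the others have total length $\tO(\sqrt m)$.

If a member with maximum $j$ has a stem other than $\varnothing$ and $\{1,2\}$, then closedness puts $\{1,3,j\}$, $\{1,2,j\}$ and $\{j\}$ in $\cF$. Hence the two long stems are $\varnothing$ and $\{1,2\}$. The last sum in \eqref{eq:stems} is therefore $\tO(m)$, which improves both bounds to $\tO(1)$. In particular, the stem $\{1,3\}$ has length $\tO(1)$, so every member with a short stem has maximum $\tO(1)$. This proves (ii).

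Let $k=\tO(1)$ be the number of sets listed in (iii) that are missing from $\cF$. There are $t-2m+2+k$ members with short stems, so
\[
\cost(\cF)=\binom m2+\binom{m-2}2+(t-2m+2+k)m+\tO(1)=m^2-m+(t-2m+k)m+\tO(1).
\]
Under the hypothesis of (iii), this forces $t=2m$ and $k=0$.
\end{proof}

\subsection{Spaces of least expansion}

\begin{proposition}\label{prop:pure}
Let $T\subset M^-$ be a subspace over $F$ with $\dim T=r$ and $\dim VT\le m^2-m+\tO(1)$. Then $T=V\Phi$ for a pure plane $\Phi$ over $F$.
\end{proposition}

\begin{proof}
We first work over $\C$, in a basis that is generic for every ordering of its indices. By Lemma~\ref{lem:families}, the members of $\cF(T)$ with maximum $j>m/2$ are exactly $\{j\}$ and $\{1,2,j\}$. Let $\delta=O(\log m)$ bound the sizes of the members of $\cF(VT)$, and put
\[
l=m-\delta-1,\qquad \fa=\sum_{i>l}x_iM,\qquad\fb=\fa+x_lM,\qquad V'=\operatorname{span}\{x_j,y_j\mid j<l\}.
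\]
No nonzero element of $VT$ is divisible by $x_{l+1}\cdots x_m$. Also, $\dim(T\cap\fa)=2\delta+2$ and $\dim(T\cap\fb)=2\delta+4$. Hence the space
\[
\Psi=\{\psi\in\textstyle\bigwedge(x_1,\dots,x_{l-1})\mid x_l\psi\in T+\fa\}
\]
has dimension two.

Fix $i>l$ and $z\in T\cap x_iM$, so that $z=x_iy_iz$. Apply Lemma~\ref{lem:generic} to the maps $x:T\to M^+$ for nonzero isotropic $x$. The tangent space at $x_i$ is $x_i^\perp$, so $vz\in x_iT$ for all $v\perp x_i$. Since $\ker x_i=x_iM$, this says that
\begin{equation}\label{eq:local-star}
v(y_iz)\in T+x_iM\qquad\text{for all }v\perp x_i .
\end{equation}
Taking $v=x_l$ shows that the reduction of $y_iz$ modulo $\fb$ lies in $\Psi$. Exchanging the indices $i$ and $m$ shows that $T\cap x_iM$ has dimension two, and that each of its nonzero elements involves the monomial $x_i$ or $x_1x_2x_i$. So this reduction is an isomorphism $T\cap x_iM\to\Psi$.

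Fix $\psi\in\Psi$, and let $z_i\in T\cap x_iM$ correspond to it. By \eqref{eq:local-star}, there are linear maps $f_i:V'\to T$ with $f_i(v)\equiv vy_iz_i$ modulo $x_iM$. They all satisfy $f_i(v)\equiv v\psi$ modulo $\fb$, so their differences take values in $T\cap\fb$. Hence they restrict to one map $f$ on a subspace $V''$ of codimension $O(\delta^2)$ in $V$. For isotropic $v\in V''$, the spinor $vf(v)\in VT$ is divisible by every $x_i$ with $i>l$, so it is zero. The quadratic form on $V''$ is irreducible. Thus $vf(v)=\la v,v\ra\varphi$ for some $\varphi\in M^+$, that is, $f(v)=v\varphi$. Moreover, $\varphi\equiv\psi$ modulo $\fb$.

Apply this to a basis of $\Psi$, and take real and imaginary parts. We obtain a real plane $\Phi\subset M^+_\R$ and a decomposition $V_\R=V_0\oplus V_1$ such that $V_0\Phi\subset T_\R$ and $\dim V_1=\tO(1)$. Now work over $\R$ and put $T'=T+V\Phi$. Since $V_0V_1\Phi\subset V_1V_0\Phi+\Phi$, we have
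\[
VT'\subset VT+\Phi+V_1V_1\Phi,\qquad\text{so}\qquad\dim VT'\le m^2-m+\tO(1).
\]
Lemma~\ref{lem:families}(iii) gives $\dim T'=r$. Hence $V\Phi=T$, and $\Phi$ is pure. It is defined over $F$, because $\Phi=\{\psi\in M^+\mid V\psi\subset T\}$ by Section~\ref{sec:standard}.
\end{proof}

\section{The extremal formulas}\label{sec:classification}

We first record a way of producing a core from a map that is correct up to small rank.

\begin{lemma}\label{lem:new-core}
Let $A:V\times S\to Z$ be normed, and suppose that $Z$ and $M^-$ are subspaces of one inner product space. Let $S_1\subset S$ have codimension at most $k$, and let $\alpha:S_1\to M^+$ be linear. If $a\mapsto A(w)a-w\alpha a$ has rank at most $k$ for generic $w$, then $A$ has a core of codimension at most $4k$ in $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, there is $S_2\subset S_1$, of codimension at most $2k$ in $S$, such that all the vectors $A(w)a-w\alpha a$ with $a\in S_2$ lie in one space of dimension at most $k$. Define symmetric bilinear forms on $V\otimes S_2$ and $S_2$ by
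\begin{equation}\label{eq:PQ}
\begin{aligned}
P(v\otimes a,w\otimes b)&=\la v\alpha a,w\alpha b\ra-\la A(v)a,A(w)b\ra,\\
Q(a,b)&=\la\alpha a,\alpha b\ra-\la a,b\ra .
\end{aligned}
\end{equation}
Then $\rank P\le2k$, and
\begin{equation}\label{eq:polarized}
P(v\otimes a,w\otimes b)+P(w\otimes a,v\otimes b)=2\la v,w\ra Q(a,b).
\end{equation}
Fix a generic $u\in V$, and let $S_3$ consist of those $b\in S_2$ for which $u\otimes b$ is in the radical of $P$. It has codimension at most $4k$ in $S$. For $b\in S_3$, equation \eqref{eq:polarized} gives first $Q(\cdot,b)=0$, and then $P(u\otimes a',w\otimes b)=0$ for all $a'\in S_2$ and $w\in V$. By Lemma~\ref{lem:generic}, every $v\otimes a$ with $a\in S_3$ is congruent to some $u\otimes a'$ modulo the radical. Hence $P$ vanishes on $V\otimes S_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $M$ be given by Lemma~\ref{lem:core}, and choose a core $(S_0,\alpha)$ in $M$ of the smallest codimension $\sigma$. Then $\sigma=O(m^5)$. We improve this bound twice and then identify the formula. Put
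\[
U=\alpha(S_0)^\perp\qquad\text{and}\qquad T=\{z\in M^-\mid Vz\subset U\}=(V\alpha(S_0))^\perp .
\]
Since $\alpha$ is an isometry, $\dim U=N-s+\sigma\le m^2-m+2+\sigma$. The rule $v\alpha a\mapsto A(v)a$ embeds $T^\perp$ isometrically in $Z$. We use it to write
\[
Z=T^\perp\oplus Z_1\subset M^-\oplus Z_1,\qquad\dim Z_1=\dim T-r\ge0,
\]
and we decompose $A(v)a=B_a(v)+C_a(v)$ accordingly.

Fix a generic pair $v_1,v_2\in V$. For $a\perp S_0$ and $b\in S_0$, we have $\la vB_a(v),\alpha b\ra=\la A(v)a,A(v)b\ra=0$, so $vB_a(v)\in U$. Extend $\alpha$ linearly to $S$ by setting $\alpha a=v_1B_a(v_1)/|v_1|^2$ for $a\perp S_0$, and put $\Delta_a(v)=B_a(v)-v\alpha a$. Then $\Delta_a(v_1)=0$ and $v\Delta_a(v)\in U$ for all $a\in S$ and $v\in V$. Polarizing the last inclusion gives
\begin{equation}\label{eq:error}
\Delta_a(w)\in v_1U\cap wU\qquad\text{for all }w\ne0 .
\end{equation}
Since $VT\subset U$, this intersection contains $T+wv_1T=T+v_1wT$. For generic $w$, Lemma~\ref{lem:initial}(iii) gives
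\begin{equation}\label{eq:dimensions}
\dim(v_1U\cap wU)=2\mu(U),\qquad\dim(T+wv_1T)=2\dim T-2\mu(T).
\end{equation}

To control these numbers, let $\cS=\{I\subset[m-1]\mid I\cup\{m\}\in\cF(U)\}$ and $\cH=\cF(T)\cup\cS$. By Lemma~\ref{lem:initial}, $\cH$ is a closed family of sets of odd size, and $I\cup\{j\}\in\cF(U)$ whenever $I\in\cH$ and $j>\max I$. Thus
\[
\cost(\cH)\le\dim U,\qquad r\le\dim T\le|\cH|\le2\dim U,\qquad\mu(U)=|\cS|\le|\cH| .
\]

\emph{Step 1: $\sigma=\tO(m)$.} By \eqref{eq:error} and \eqref{eq:dimensions}, the map $a\mapsto A(w)a-w\alpha a=\Delta_a(w)+C_a(w)$ has generic rank at most $3|\cH|$. Lemmas~\ref{lem:new-core} and~\ref{lem:families}(i) give
\[
\sigma\le12|\cH|=\tO\bigl((m^2+\sigma)/m\bigr),
\]
and so $\sigma=\tO(m)$.

\emph{Step 2: $\sigma=\tO(1)$.} Lemma~\ref{lem:families}(ii) now applies to $\cH$. Hence $\dim T$ and $\mu(U)$ are at most $r+\tO(1)$, and $\cF(T)$ has at most two members with any given maximum above $m/2$. In particular, $\dim Z_1=\tO(1)$ and $\mu(T)\le2$.

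By \eqref{eq:dimensions}, the space $S_1=\{a\in S\mid\Delta_a(v_2)\in T+v_2v_1T\}$ has codimension $\tO(1)$. Choose a linear map $z:S_1\to T$ with $\Delta_a(v_2)-v_2v_1z(a)\in T$, and put
\[
\alpha'a=\alpha a+v_1z(a),\qquad\Delta'_a(v)=B_a(v)-v\alpha'a .
\]
We still have $v\Delta'_a(v)\in U$, and now both $\Delta'_a(v_1)$ and $\Delta'_a(v_2)$ lie in $T$. Polarization gives
\[
\Delta'_a(w)\in(v_1U\cap v_2U)\cap(v_1U\cap wU).
\]
The sum of the two spaces in parentheses contains $v_1(v_1T+v_2T+wT)$. This space has dimension at least $3\dim T-12$ for a generic triple, since Lemma~\ref{lem:initial}(ii) gives that bound for $x_{m-2}T+x_{m-1}T+x_mT$. So their intersection, which contains $T$, has dimension at most
\[
4\mu(U)-3\dim T+12\le\dim T+\tO(1).
\]
Consequently, the map
\[
L(w):a\mapsto A(w)a-p_{T^\perp}(w\alpha'a)=p_{T^\perp}\Delta'_a(w)+C_a(w)
\]
has generic rank $\tO(1)$. By Lemma~\ref{lem:generic}, there is $S_2\subset S_1$ of codimension $\tO(1)$ such that all the spaces $L(w)S_2$ lie in one space of dimension $\tO(1)$.

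Define $P$ and $Q$ by \eqref{eq:PQ}, using $\alpha'$ and $S_2$. Up to a form of rank $\tO(1)$, the form $P$ equals
\begin{equation}\label{eq:T-form}
\la p_T(v\alpha'a),p_T(w\alpha'b)\ra .
\end{equation}
Hence $\rank P\le r+\tO(1)$. We claim that $\rank Q<k$, where $k=2\lceil\log_2r\rceil+4$. Otherwise, restrict $Q$ to a nondegenerate subspace of dimension $k$. Since $P(v\otimes a,v\otimes a)=Q(a,a)|v|^2$, the map sending $(a,v)$ to $v\otimes a$ modulo the radical of $P$ gives a complex formula of size $[k,r,\rank P]$. By Corollary~\ref{cor:divisibility}, $r$ is then within $\tO(1)$ of a multiple of $2^{k/2-1}\ge2r$, which is absurd.

For $v=w$, it follows that \eqref{eq:T-form} has rank $\tO(1)$ as a form in $a$ and $b$. The inner product is positive definite, so $a\mapsto p_T(w\alpha'a)$ has rank $\tO(1)$ on $S_2$. The same is then true of $a\mapsto A(w)a-w\alpha'a$, and Lemma~\ref{lem:new-core} gives $\sigma=\tO(1)$.

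\emph{Step 3: the formula is standard.} We now have $\dim U\le m^2-m+\tO(1)$, so $|\cH|=r$ by Lemma~\ref{lem:families}(iii). Hence $\dim T=r$, $Z=T^\perp$ and $\cH=\cF(T)$. By Proposition~\ref{prop:pure}, $T=\Phi_1$ for a pure plane $\Phi$ over $F$. Moreover, $\mu(T)=2$, and $\mu(U)\le r-2$ because no member of $\cS$ contains $m$. Thus the two spaces in \eqref{eq:dimensions} coincide, and $\Delta_a(w)\in T+wv_1T$ for generic $w$.

Fix $a\in S$, put $D(w)=p_{T^\perp}\Delta_a(w)$, and use the model of Section~\ref{sec:standard}. For generic $w$ we have $D(w)\in w\wedge v_1\wedge\C^m$. So $D:\C^m\to\bigwedge^3\C^m$ is a real-linear map with $w\wedge D(w)=0$ for all $w$. Replacing $w$ by $iw$ shows that the linear and antilinear parts of $D$ satisfy this equation separately. For the antilinear part $D''$, polarization gives $w\wedge D''(w')=0$ for all $w,w'$, so $D''=0$. Therefore $u_i\wedge D(u_j)=-u_j\wedge D(u_i)$ for a unitary basis $u_1,\dots,u_m$. Put $\omega=\frac1{m-2}\sum_i\iota_{u_i}D(u_i)$. Then
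\[
(m-2)\,u_j\wedge\omega=D(u_j)+\sum_i\iota_{u_i}(u_i\wedge D(u_j))=(m-2)D(u_j),
\]
so $D(w)=w\wedge\omega=p_{T^\perp}(w\omega)$. This linear equation determines $\omega\in\Phi_2\otimes\R$ uniquely, so $\omega$ is defined over $F$ and depends linearly on $a$.

Add $\omega$ to $\alpha a$ and discard the component in $\Phi_0$. This gives a linear map $\tilde\alpha:S\to\Phi_0^\perp$ with
\[
A(v)a=p_{\Phi_1^\perp}(v\tilde\alpha a).
\]
Let $X$ be the projection of $\tilde\alpha(S)$ to $\Phi_2$. Taking norms gives $|p_{\Phi_1}(v\tilde\alpha a)|^2=|v|^2(|\tilde\alpha a|^2-|a|^2)$. Hence the skew-adjoint maps associated with elements of $X$ are similarities, and $X$ is conformal. Both $A$ and the standard map of $X$ are normed, so $\tilde\alpha:S\to S_X$ is an isometric embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The upper bound follows from Theorem~\ref{thm:classification} and \eqref{eq:conformal-bound}. It is attained by Proposition~\ref{prop:standard}, since real inner product spaces have orthonormal bases. Smaller values of $s$ are obtained by restriction.
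\end{proof}

\section{The three-square obstruction}\label{sec:rational}

In this section, $F=\Q$ and $r\equiv128\pmod{256}$. Then
\[
\rho(r)=16\qquad\text{and}\qquad c=m/2-1\equiv7\pmod8 .
\]
We compute in the Grothendieck--Witt group of $\Q$ modulo the subgroup generated by $\la1\ra$, and write $\sim$ for equality in this quotient. By Witt cancellation, an inner product space $W$ has an orthonormal basis if and only if $W\sim0$. We keep the notation of Section~\ref{sec:standard} and put $\theta=\la1,d\ra$.

\begin{lemma}\label{lem:invariants}
For every rational pure plane, $\Phi_1^\perp\sim0$ and $(\Phi_0\oplus\Phi_2)^\perp\sim-\la\lambda\ra\theta$.
\end{lemma}

\begin{proof}
The operators $e_1e_2$ and $e_1e_3$ are anticommuting orthogonal complex structures on $M^\pm$. So these spaces are orthogonal sums of forms $\la b,b,b,b\ra$, and $M^\pm\sim0$ by \eqref{eq:forms}. Likewise, $\Phi_1\cong\la\lambda\ra V\sim0$. Since $\Phi_0\cong\la\lambda\ra\theta$, it remains to show that $\Phi_2\sim0$.

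If $W$ is positive definite of dimension divisible by $4$, then \eqref{eq:forms} gives
\begin{equation}\label{eq:hermitian}
\theta\otimes W\sim\la\det W\ra\theta-\theta .
\end{equation}
Choose an orthogonal basis $u_1,Ju_1,\dots,u_m,Ju_m$ of $V$, and put $b_i=|u_i|^2$. In the exterior model, the vectors $u_iu_j\varphi$ and $u_iu_j\varphi'$ with $i<j$ form an orthogonal basis of $\Phi_2$. Hence
\[
V\cong\theta\otimes\la b_1,\dots,b_m\ra\qquad\text{and}\qquad\Phi_2\cong\theta\otimes\la\lambda b_ib_j\mid i<j\ra .
\]
The two factors multiplying $\theta$ have dimensions divisible by $4$. Both have determinant $b_1\cdots b_m$ modulo squares. So $\Phi_2\sim V\sim0$ by \eqref{eq:hermitian}.
\end{proof}

\begin{lemma}\label{lem:maximal-conformal}
Every rational conformal subspace of dimension $13$ lies in one of dimension $14$. If $X$ is conformal of dimension $14$, then $\theta\oplus\nu$ has an orthonormal basis.
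\end{lemma}

\begin{proof}
Let $\Sigma$ be the span of $J$ and the maps $f_\omega$ with $\omega\in X$. The quadratic form $f\mapsto-f^2$ on $\Sigma$ is $\la d\ra\oplus\nu$, and orthogonal elements of $\Sigma$ anticommute.

Suppose that $\dim X=13$. The product of the $14$ elements of an orthogonal basis of $\Sigma$ is invertible and skew-adjoint, has scalar square, and anticommutes with $\Sigma$. It therefore corresponds to an element of $\Phi_2$ that extends $X$.

Suppose that $\dim X=14$. The Clifford algebra of $\Sigma$, for the form $f\mapsto f^2$, acts on $V$. It is the tensor product of its even part, which is central simple of degree $2^7$, with its two-dimensional center. Since $\dim V$ is an odd multiple of $2^7$, the even part has index one and the center is not a field. These two conditions determine the Clifford invariant and the discriminant. The same argument applies to the span of $15$ integer Hurwitz--Radon matrices, and the signatures agree. By the Hasse--Minkowski theorem, $\la d\ra\oplus\nu$ is a sum of $15$ squares.
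\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Part (i) is Theorem~\ref{thm:real} with $\rho(r)=16$.

For the existence statement in (ii), take the standard map of Proposition~\ref{prop:standard} with $\dim X=12$. The form on $X$ is a sum of twelve copies of $\la c\ra$, and $\lambda=d=1$. By \eqref{eq:forms} and Lemma~\ref{lem:invariants}, both $S_X$ and $\Phi_1^\perp$ have orthonormal bases. This gives a rational formula with $s=N-m(m-1)+10$.

Suppose that there is a rational formula with $s=N-m(m-1)+11$. By Theorem~\ref{thm:classification}, its domain $S$ embeds isometrically in $S_X$ for a rational conformal subspace $X$ of dimension $13$ or $14$. By Lemma~\ref{lem:maximal-conformal}, we may assume that $\dim X=14$, and then $\la\lambda c\ra(\theta\oplus\nu)\sim0$ by \eqref{eq:forms}. Combining this with Lemma~\ref{lem:invariants} gives
\[
S_X\sim-\la\lambda\ra\theta-\la\lambda c\ra\theta\sim-\la1,d,c,cd\ra ,
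\]
where the factor $\lambda$ disappears because $\la1,d,c,cd\ra$ is a definite quaternion norm form. In particular, $S_X$ has square determinant. Its hyperplane $S$ has an orthonormal basis, so $S_X$ has one too. Hence $\la1,d,c,cd\ra\cong\la1,1,1,1\ra$, and cancellation gives
\[
\la d,c,cd\ra\cong\la1,1,1\ra .
\]
So $c$ is a sum of three rational squares, which contradicts $c\equiv7\pmod8$.
\end{proof}

\begin{remark}
The standard map of Proposition~\ref{prop:standard} with $\dim X=14$ acquires orthonormal bases over $\Q(\sqrt c)$. Thus admissibility already changes under a real quadratic extension of $\Q$.
\end{remark}

We have not computed how large $r$ must be in Theorem~\ref{thm:classification}, so our proof does not decide the first member of the family.

\begin{question}
The size $[128,\,2^{63}-4020,\,2^{63}-128]$ is admissible over $\Q(\sqrt{31})$. Is it admissible over $\Q$? What is the least $r$ for which some size $[r,s,n]$ is admissible over $\R$ but not over $\Q$?
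\end{question}

\begin{thebibliography}{99}

\bibitem{ahh}
A.~Aramova, J.~Herzog, and T.~Hibi.
Gotzmann theorems for exterior algebras and combinatorics.
\emph{J. Algebra}, 191:174--211, 1997.

\bibitem{beckerchapman}
O.~Becker and M.~Chapman.
Stability of approximate group actions: uniform and probabilistic.
arXiv:2005.06652, 2020.

\bibitem{chevalley}
C.~Chevalley.
\emph{The Algebraic Theory of Spinors}.
Columbia University Press, 1954.

\bibitem{dugger}
D.~Dugger and D.~C. Isaksen.
The Hopf condition for bilinear forms over arbitrary fields.
\emph{Ann. of Math.}, 165:943--964, 2007.

\bibitem{flanders}
H.~Flanders.
On spaces of linear transformations with bounded rank.
\emph{J. London Math. Soc.}, 37:10--16, 1962.

\bibitem{gowershatami}
W.~T. Gowers and O.~Hatami.
Inverse and stability theorems for approximate representations of finite groups.
\emph{Sb. Math.}, 208:1784--1817, 2017.

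\bibitem{green}
M.~L. Green.
Generic initial ideals.
In \emph{Six Lectures on Commutative Algebra}, pages 119--186. Birkh\"auser, 1998.

\bibitem{harper}
L.~H. Harper.
Optimal numberings and isoperimetric problems on graphs.
\emph{J. Combin. Theory}, 1:385--393, 1966.

\bibitem{hrubes}
P.~Hrube\v{s}.
A subquadratic upper bound on sum-of-squares composition formulas.
ECCC Report TR24-026, 2024.

\bibitem{hurwitz1898}
A.~Hurwitz.
\"Uber die Composition der quadratischen Formen von beliebig vielen Variabeln.
\emph{Nachr. Ges. Wiss. G\"ottingen}, pages 309--316, 1898.

\bibitem{hurwitz1923}
A.~Hurwitz.
\"Uber die Komposition der quadratischen Formen.
\emph{Math. Ann.}, 88:1--25, 1923.

\bibitem{kazhdanpolishchuk}
D.~Kazhdan and A.~Polishchuk.
Almost invariant subspaces and operators.
arXiv:2107.08085, 2021.

\bibitem{kazhdanziegler}
D.~Kazhdan and T.~Ziegler.
Approximate cohomology.
arXiv:1702.01308, 2017.

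\bibitem{lam}
T.~Y. Lam.
\emph{Introduction to Quadratic Forms over Fields}.
American Mathematical Society, 2005.

\bibitem{lmo}
A.~Lenzhen, S.~Morier-Genoud, and V.~Ovsienko.
New solutions to the Hurwitz problem on square identities.
arXiv:1007.2337, 2010.

\bibitem{lynn}
M.~Lynn.
Sums-of-squares formulas over algebraically closed fields.
arXiv:1510.05369, 2015.

\bibitem{radon}
J.~Radon.
Lineare Scharen orthogonaler Matrizen.
\emph{Abh. Math. Sem. Univ. Hamburg}, 1:1--14, 1922.

\bibitem{shapiro1984}
D.~B. Shapiro.
Products of sums of squares.
\emph{Expo. Math.}, 2:235--261, 1984.

\bibitem{shapiro2000}
D.~B. Shapiro.
\emph{Compositions of Quadratic Forms}.
Walter de Gruyter, 2000.

\bibitem{zhangzhu}
C.~Zhang and H.~Zhu.
The Hurwitz sum-of-squares problem depends on the base field.
arXiv:2605.00590, 2026.

\end{thebibliography}

\end{document}
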